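\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{SA}[theorem]{Standing Assumption}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\overline{\nu}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dist}{\mathsf{d}}
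\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title[Regularity of Nonlinear Semimartingales with Jumps]{A Short Proof of the Regularity of \\ Nonlinear Semimartingales with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonlinear semimartingales; value function; semimartingale characteristics; supermartingale problem; Knightian uncertainty.}

\begin{abstract}
We give a short proof of the theorems of Criens and Niemann on upper and lower semicontinuity of the value function of a semimartingale with jumps whose characteristics are uncertain and path-dependent. We show that a law is admissible exactly when, for every test function $g$, the process $g(X)$ minus the time integral of the Hamiltonian is a supermartingale. This property survives weak limits and the passage to a smaller filtration, so that no relaxed controls are needed. The equivalence with the weak and relaxed control problems follows as a corollary.
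\end{abstract}

\maketitle

\section{Introduction}

A \emph{nonlinear semimartingale} is described by sets $\cC(t,\omega)$ of laws on the Skorokhod space. Under each law in $\cC(t,\omega)$, the coordinate process $X$ follows the path $\omega$ up to time $t$, and then evolves as a semimartingale with differential characteristics in a prescribed set $\Theta(s,X)$. The associated \emph{value function} is
\[
v(t,\omega):=\sup_{P\in\cC(t,\omega)}E^P[\psi].
\]
Examples are Peng's $G$-Brownian motion \cite{Peng} and the nonlinear L\'evy processes of Neufeld and Nutz \cite{NN17}. Continuity of $v$ yields the Feller property in Markovian models and links them to Hamilton--Jacobi--Bellman equations. Hollender \cite{Hol} studied upper semicontinuity for Markovian models with jumps, and Criens and Niemann \cite{CNa} treated path-dependent models without jumps. In \cite{CN}, the latter authors proved both upper and lower semicontinuity for path-dependent models with jumps.

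Their proof follows the compactification method of El Karoui, Nguyen and Jeanblanc \cite{EKNJ}. It identifies $\cC(t,\omega)$ with the projections of two sets of control rules on a larger space, and takes all limits on that space. For constant $\Theta$, Liu and Neufeld \cite{LN} and Hou and Liu \cite{HL} also take limits on a larger space, which carries the characteristics as extra coordinates.

The purpose of this paper is to prove the two semicontinuity theorems of \cite{CN}, under the same hypotheses, without a space of controls or characteristics. Let $Hg(s,X)$ be the maximum of the L\'evy generators with triplet in $\Theta(s,X)$, applied to $g$ at $X_{s-}$. We show that a law with the correct initial segment belongs to $\cC(t,\omega)$ if and only if
\begin{equation}\label{eq:intro}
g(X_s)-\int_0^s Hg(u,X)\,du,\quad s\ge t,\quad\text{is a supermartingale for every }g\in C^2_b.
\end{equation}
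Property \eqref{eq:intro} involves nothing but the path $X$. It therefore passes to weak limits, which is what upper semicontinuity requires. By the tower rule it also passes to smaller filtrations, which is what lower semicontinuity requires.

This removes most of the machinery of \cite[Sections 5 and 6]{CN}: the weak-strong topology on relaxed controls, their predictable disintegration, the barycentre lemma for L\'evy triplets, the projection of characteristics onto a subfiltration, and two of the three measurable selections. A second simplification is a deterministic lemma on the concatenation of paths. It replaces the estimate on fixed times of discontinuity, the almost sure continuity of addition, and the separate identification of the initial value in the limit. Apart from basic measure theory and stochastic calculus, we use five textbook results, all of which are also used in some form in \cite{CN}. They are stated in the appendix.

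Several of the ideas have precedents. Describing a family of It\^o processes by supermartingale inequalities goes back at least to Krylov \cite{Kry}. Park, Criens and Park \cite{PCP} use such a supermartingale problem for local Markovian operators, in a setting that excludes jumps. Testing with the exponentials $e^{i\langle\zeta,X\rangle}$, $\zeta\in\bQ^d$, and then selecting a control appears in Criens \cite{C}, where the absolute continuity of the compensators and the constraint on their densities are part of the definition. Here both are deduced from \eqref{eq:intro}. For lower semicontinuity we keep the coupling of \cite{CN}, which drives all initial conditions by the same noise and control, and we shorten the estimate.

Section~\ref{sec:main} contains the framework and the two theorems. Section~\ref{sec:crit} proves the criterion \eqref{eq:intro} and derives from it the equivalence with control rules. The theorems are proved in Section~\ref{sec:proofs}.

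\section{Nonlinear Semimartingales with Jumps}\label{sec:main}

\subsection{The Framework}
Let $\Omega$ be the space of \cadlag\ paths $\bR_+\to\bR^d$ with the Skorokhod $J_1$ topology, $X$ the coordinate process, $\F=(\cF_s)_{s\ge0}$ its natural filtration, and $\mathscr P$ the predictable $\sigma$-field of $\F$. We write $\|\omega\|_s:=\sup_{u\le s}\|\omega(u)\|$ and $\omega(0-):=\omega(0)$. Matrices carry the Frobenius norm, and $C_b^2$ denotes the $C^2$ functions $\bR^d\to\bR$ that are bounded together with their first two derivatives. Characteristics refer to a fixed Lipschitz truncation function $h$.

A \emph{triplet} $\vartheta=(b,a,K)$ consists of a vector $b\in\bR^d$, a symmetric positive semidefinite $d\times d$ matrix $a$, and a L\'evy measure $K$ on $\bR^d$. L\'evy measures are topologized by weak convergence of the finite measures $(\|y\|^2\wedge1)K(dy)$ on $\bR^d$. The generator of $\vartheta$ acts on $g\in C_b^2$ by
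\[
\cA^\vartheta g(x):=\langle\nabla g(x),b\rangle+\tfrac12\operatorname{tr}\big[\nabla^2g(x)a\big]+\int\big[g(x+y)-g(x)-\langle\nabla g(x),h(y)\rangle\big]K(dy).
\]
An adapted \cadlag\ process $Y$ \emph{has differential characteristics $(\vartheta_s)$ after $t$} if $Y_{t+\cdot}$ is a semimartingale for the shifted filtration and its characteristics have Lebesgue densities $\vartheta_{t+\cdot}$.

Fix a topological space $F$, a Lusin space $L$ with a $\sigma$-finite measure $\n$, and coefficients
\[
b(f,s,\omega)\in\bR^d,\qquad\sigma(f,s,\omega)\in\bR^{d\times d'},\qquad k(f,s,\omega,z)\in\bR^d,
\]
which are measurable for $\mathcal B(F)\otimes\mathscr P$ and $\mathcal B(F)\otimes\mathscr P\otimes\mathcal B(L)$, respectively, with $\int(\|k\|^2\wedge1)\,d\n<\infty$. Let $\n\diamond k^{-1}$ be the image of $\n$ under $z\mapsto k(f,s,\omega,z)$ with its mass at the origin removed, and put
\[
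\theta(f,s,\omega):=(b,\sigma\sigma^*,\n\diamond k^{-1})(f,s,\omega),\qquad\Theta(s,\omega):=\{\theta(f,s,\omega):f\in F\}.
\]
The set $\cC(t,\omega)$ consists of the probability measures $P$ on $\Omega$ such that $X=\omega$ on $[0,t]$ almost surely and $X$ has, after $t$, differential characteristics that lie in $\Theta(s,X)$ for $(ds\otimes P)$-almost all points. Here the filtration is the right-continuous one generated by $X_{t+\cdot}$. As $X$ is deterministic on $[0,t]$, one may equally use $\F_+$ or its augmentation; see \cite[Proposition 2.2]{NN14}. As in \cite{CN}, we make the following assumption.

\begin{SA}
No set $\cC(t,\omega)$ is empty.
\end{SA}

Let $\psi\colon\Omega\to\bR$ be bounded and universally measurable, for instance bounded and upper semianalytic, and let $v(t,\omega):=\sup_{P\in\cC(t,\omega)}E^P[\psi]$.

\subsection{Regularity of the Value Function}
We equip $\bR_+\times\Omega$ with the pseudometric
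\[
\dist\big((t,\omega),(s,\alpha)\big):=|t-s|+\sup_{u\ge0}\|\omega(u\wedge t)-\alpha(u\wedge s)\|.
\]
For $t,s\le T$ this is the pseudometric of \cite{CN} on $[0,T]\times D([0,T];\bR^d)$, so all finite horizons are covered at once. For $g\in C_b^2$ set
\[
\cL g(f,s,\omega):=\cA^{\theta(f,s,\omega)}g(\omega(s-)).
\]
In \cite{CN} the generator is evaluated at $\omega(s)$, which gives the same time integrals. The three conditions below are \cite[Conditions 2.7, 2.8 and 2.10]{CN}.

\begin{condition}\label{c1}\quad
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is compact and metrizable.
\item Every set $\Theta(s,\omega)$ is convex.
\item Every map $f\mapsto\theta(f,s,\omega)$ is continuous.
\item For each $N>0$, the function $\|b\|+\|\sigma\|+\int(\|k\|^2\wedge1)\,d\n$ is bounded on $F\times[0,N]\times\Omega$, and $\n(\|k\|>R)\to0$ uniformly on this set as $R\to\infty$.
\end{enumerate}
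\end{condition}

\begin{condition}\label{c2}
If $\omega^n\to\omega^0$ in $\Omega$, then for all $s\ge0$ and $g\in C_b^2$,
\[
\int_0^s\sup_{f\in F}\big|\cL g(f,u,\omega^n)-\cL g(f,u,\omega^0)\big|\,du\to0.
\]
\end{condition}

We call $\psi$ \emph{$\cC(t,\omega)$-a.s.\ upper (lower) semicontinuous} if, for each $P\in\cC(t,\omega)$, it is upper (lower) semicontinuous at $P$-almost every path.

\begin{theorem}[{\cite[Theorem 2.9]{CN}}]\label{thm:usc}
Under Conditions \ref{c1} and \ref{c2}, if $\psi$ is $\cC(t,\omega)$-a.s.\ upper semicontinuous, then $v$ is upper semicontinuous at $(t,\omega)$.
\end{theorem}

\begin{condition}\label{c3}
There are constants $C_N$ and Borel functions $\beta,\gamma_N\colon L\to[0,\infty]$ in $L^1(\n)\cap L^2(\n)$, $N>0$, such that $\|k(f,s,\omega,z)\|\le\beta(z)$ everywhere and
\begin{align*}
\|b(f,s,\omega)-b(f,s,\alpha)\|+\|\sigma(f,s,\omega)-\sigma(f,s,\alpha)\|&\le C_N\|\omega-\alpha\|_s,\\
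\|k(f,s,\omega,z)-k(f,s,\alpha,z)\|&\le\gamma_N(z)\|\omega-\alpha\|_s
\end{align*}
whenever $s\vee\|\omega\|_s\vee\|\alpha\|_s\le N$.
\end{condition}

\begin{theorem}[{\cite[Theorem 2.12]{CN}}]\label{thm:lsc}
Under Conditions \ref{c1} and \ref{c3}, if $\psi$ is $\cC(t,\omega)$-a.s.\ lower semicontinuous, then $v$ is lower semicontinuous at $(t,\omega)$.
\end{theorem}

Together, the two theorems give \cite[Corollary 2.13]{CN}.

\begin{corollary}
Under Conditions \ref{c1}, \ref{c2} and \ref{c3}, if $\psi$ is $\cC(t,\omega)$-a.s.\ continuous, then $v$ is continuous at $(t,\omega)$.
\end{corollary}

\section{The Relation to Supermartingales}\label{sec:crit}

Condition \ref{c1} is in force from now on.

\subsection{The Supermartingale Criterion}
Fix $g\in C_b^2$. By Taylor's formula, the integrand in $\cA^\vartheta g(x)$ is $\|y\|^2\wedge1$ times a function that is bounded, uniformly in $x$, and continuous in $y\ne0$. L\'evy measures do not charge the origin, so the affine map $\vartheta\mapsto\cA^\vartheta g(x)$ is continuous. Hence $\cL g$ is continuous in $f$. It is also predictable in $(s,\omega)$ and bounded on each set $F\times[0,N]\times\Omega$. The \emph{Hamiltonian}
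\[
Hg(s,\omega):=\max_{f\in F}\cL g(f,s,\omega)
\]
is a supremum over a countable dense subset of $F$, so it is predictable and bounded on each $[0,N]\times\Omega$. Define
\[
S^g_s:=g(X_s)-\int_0^sHg(u,X)\,du,\qquad s\ge0.
\]
This process is $\F$-adapted, right-continuous, and bounded on bounded time intervals.

\begin{theorem}\label{thm:crit}
Let $P$ be a probability measure on $\Omega$ under which $X=\omega$ on $[0,t]$ almost surely. The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $P\in\cC(t,\omega)$.
\item $P$ is the law of a process $Y$, on some stochastic basis, whose differential characteristics after $t$ lie in $\Theta(s,Y)$ almost everywhere.
\item For every $g\in C_b^2$, the process $(S^g_s)_{s\ge t}$ is a supermartingale for $P$ and $\F$.
\item There is a $\mathscr P$-measurable $F$-valued process $\f$ such that, under $P$, the process $X$ has differential characteristics $\theta(\f_s,s,X)$ after $t$.
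\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:crit}}
The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial. Assume (b), and let $\vartheta$ be the differential characteristics of $Y$. Then $\cA^{\vartheta_s}g(Y_{s-})\le Hg(s,Y)$ almost everywhere on $(t,\infty)$, so Theorem~\ref{A:ito} shows that $(S_s^g(Y))_{s\ge t}$ is a supermartingale. It is adapted to the natural filtration of $Y$, and the tower rule gives (c). It remains to deduce (d) from (c).

\smallskip
\emph{Step 1: $g(X)$ has a drift, which is at most $Hg$.}
Let $\mu$ be the measure $ds\otimes P$ on the predictable subsets of $(t,\infty)\times\Omega$. Call a process \emph{elementary} if it is a finite sum $\xi=\sum_j\xi_j\1_{(s_j,s_{j+1}]}$ with $t\le s_0<s_1<\cdots$ and each $\xi_j$ bounded and $\cF_{s_j}$-measurable. The expression
\[
\ell_g(\xi):=E^P\Big[\sum_j\xi_j\big(g(X_{s_{j+1}})-g(X_{s_j})\big)\Big]
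\]
is bilinear in $(g,\xi)$, and (c) says that
\begin{equation}\label{eq:ell}
\ell_g(\xi)\le\int\xi\,Hg\,d\mu\qquad\text{for elementary }\xi\ge0.
\end{equation}
If $\xi$ vanishes after time $N$, it follows that
\[
\ell_g(\xi)=\ell_g(\xi^+)+\ell_{-g}(\xi^-)\le C\|\xi\|_{L^1(\mu)},
\]
where $C$ depends only on $g$ and $N$. Elementary processes are dense in $L^1(\mu)$. Applying the duality $(L^1)^*=L^\infty$ on each $(t,N]\times\Omega$, we obtain a $\mu$-a.e.\ unique predictable process $\eta^g$, bounded on bounded time intervals, with $\ell_g(\xi)=\int\xi\eta^g\,d\mu$ for all elementary $\xi$. In other words,
\begin{equation}\label{eq:mart}
g(X_s)-\int_t^s\eta^g_u\,du,\quad s\ge t,\quad\text{is a $P$-martingale.}
\end{equation}
By uniqueness, $g\mapsto\eta^g$ is linear up to $\mu$-null sets. By \eqref{eq:ell} and density, $\eta^g\le Hg$ holds $\mu$-a.e.

\smallskip
\emph{Step 2: one control produces all these drifts.}
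Let $g_1,g_2,\dots$ enumerate the functions $\cos\langle\zeta,\cdot\rangle$ and $\sin\langle\zeta,\cdot\rangle$ with $\zeta\in\bQ^d$. Apply Step 1 to their countably many rational linear combinations. Outside one predictable $\mu$-null set $\mathcal N$, we get
\begin{equation}\label{eq:sep}
\sum_{i\le m}q_i\,\eta^{g_i}_s(\alpha)\le\max_{f\in F}\sum_{i\le m}q_i\,\cL g_i(f,s,\alpha)\qquad\text{for all }m\ge1,\ q\in\bQ^m.
\end{equation}
Fix $(s,\alpha)\notin\mathcal N$ with $s>t$. By continuity, \eqref{eq:sep} holds for all $q\in\bR^m$. The set
\[
\big\{(\cL g_i(f,s,\alpha))_{i\le m}:f\in F\big\}\subset\bR^m
\]
is compact and convex, being a continuous affine image of $\Theta(s,\alpha)$. By \eqref{eq:sep}, no hyperplane strictly separates it from the point $(\eta^{g_i}_s(\alpha))_{i\le m}$, so it contains this point. Thus the closed sets
\[
F_m:=\big\{f\in F:\cL g_i(f,s,\alpha)=\eta^{g_i}_s(\alpha)\text{ for all }i\le m\big\}
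\]
are nonempty. They decrease in $m$ and $F$ is compact, so they have a common point.

On $\mathcal N$ and on $[0,t]\times\Omega$, set $\eta^{g_i}:=\cL g_i(f_0,\cdot,\cdot)$ for a fixed $f_0\in F$. Theorem~\ref{A:fil}, with $E=\bR^{\mathbb N}$, now gives a $\mathscr P$-measurable $\f$ such that $\eta_s^{g_i}=\cL g_i(\f_s,s,X)$ for all $i$ and $s$.

\smallskip
\emph{Step 3: conclusion.}
By \eqref{eq:mart}, the process $g(X_s)-\int_t^s\cL g(\f_u,u,X)\,du$, $s\ge t$, is a martingale for $g=\cos\langle\zeta,\cdot\rangle$ and $g=\sin\langle\zeta,\cdot\rangle$ with $\zeta\in\bQ^d$. Dominated convergence extends this to all $\zeta\in\bR^d$, and right-continuity extends it to the filtration $\F_+$. Theorem~\ref{A:ito} yields (d). \qed

\subsection{Weak and Relaxed Control Rules}
The result of this subsection is not used later. Let $\mathbb M$ be the space of measures on $\bR_+\times F$ whose first marginal is Lebesgue measure, with the vague topology, and let $(X,M)$ be the coordinates on $\Omega\times\mathbb M$. A \emph{relaxed control rule} started at $(t,\omega)$ is a law on $\Omega\times\mathbb M$ under which $X=\omega$ on $[0,t]$ and, for every $g\in C_b^2$,
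\begin{equation}\label{eq:relaxed}
g(X_s)-\int_{[0,s]\times F}\cL g(f,u,X)\,M(du,df),\qquad s\ge t,
\end{equation}
is a local martingale for the filtration generated by $(X,M)$. The rule is \emph{weak} if, almost surely, $M(du,df)=\delta_{\phi_u}(df)\,du$ for some Borel function $\phi$.

\begin{corollary}[{\cite[Theorem 5.1]{CN}}]
The $X$-marginals of the relaxed control rules started at $(t,\omega)$ form exactly the set $\cC(t,\omega)$, and so do those of the weak ones. In particular, the three value functions agree.
\end{corollary}

\begin{proof}
Under a relaxed rule, \eqref{eq:relaxed} is a martingale because it is bounded on bounded intervals. Since $\cL g\le Hg$, the process $(S^g_s)_{s\ge t}$ is a supermartingale, and by the tower rule the $X$-marginal satisfies (c). Conversely, let $P\in\cC(t,\omega)$ and take $\f$ from (d). The pair $(X,\delta_{\f_u}(df)\,du)$ generates the filtration $\F$, so its law is a weak rule by Theorem~\ref{A:ito}.
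\end{proof}

\section{Proofs for the Regularity Results}\label{sec:proofs}

Throughout this section, $(t^n,\omega^n)\to(t^0,\omega^0)$ with respect to $\dist$. We put $\alpha^n:=\omega^n(\cdot\wedge t^n)$, so that $t^n\to t^0$ and $\alpha^n\to\alpha^0$ uniformly. In both proofs we construct, along a subsequence, almost surely convergent processes with laws in $\cC(t^n,\omega^n)$, and then apply Fatou's lemma. All auxiliary probability spaces are taken complete.

\subsection{Upper semicontinuity: Proof of Theorem \ref{thm:usc}}
For $z\in\Omega$ with $z(0)=0$, define the concatenation
\[
(\omega\oplus_tz)(s):=\omega(s\wedge t)+z((s-t)^+).
\]

\begin{lemma}\label{lem:concat}
If $z^n\to z^0$ in $\Omega$ and all these paths start at $0$, then $\omega^n\oplus_{t^n}z^n\to\omega^0\oplus_{t^0}z^0$ in $\Omega$.
\end{lemma}

\begin{proof}
Convergence in $\Omega$ means that there are increasing bijections $\lambda_n$ of $\bR_+$ such that $\lambda_n\to\mathrm{id}$ uniformly and $z^n\circ\lambda_n\to z^0$ locally uniformly \cite[Theorem VI.1.14]{JS}. Let $\varepsilon_n:=|t^n-t^0|+\|\lambda_n-\mathrm{id}\|_\infty+1/n$, and define
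\[
\kappa_n(s):=s\quad\text{for }s\le t^0,\qquad\kappa_n(s):=t^n+\lambda_n(s-t^0)\quad\text{for }s\ge t^0+\varepsilon_n,
\]
with linear interpolation in between. As $t^n+\lambda_n(\varepsilon_n)>t^0$, this is an increasing bijection of $\bR_+$, and $\|\kappa_n-\mathrm{id}\|_\infty\le\varepsilon_n$.

Since $\alpha^0$ is constant on $[t^0,\infty)$, we have $\alpha^0\circ\kappa_n=\alpha^0$. Hence $\alpha^n\circ\kappa_n\to\alpha^0$ uniformly. It remains to consider the difference
\[
z^n\big((\kappa_n(s)-t^n)^+\big)-z^0\big((s-t^0)^+\big).
\]
For $s\ge t^0+\varepsilon_n$ it equals $(z^n\circ\lambda_n-z^0)(s-t^0)$. For smaller $s$ its norm is at most $\|z^n\circ\lambda_n\|_{\varepsilon_n}+\|z^0\|_{\varepsilon_n}$, which tends to zero because $z^0(0+)=0$. So the difference tends to zero locally uniformly.
\end{proof}

\begin{proposition}\label{prop:upper}
Assume Condition \ref{c2}, and let $P^n\in\cC(t^n,\omega^n)$ for $n\ge1$. Along a subsequence, there are processes $Y^n$ with laws $P^n$ that converge almost surely in $\Omega$ to a process $Y^0$ with law in $\cC(t^0,\omega^0)$.
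\end{proposition}

\begin{proof}
By Condition \ref{c1}(iv) and Theorem~\ref{A:tight}, the laws of $X_{t^n+\cdot}-X_{t^n}$ under $P^n$ are tight. By the theorems of Prokhorov and Skorokhod, along a subsequence they are the laws of processes $Z^n$ that converge almost surely to some $Z^0$, and $Z^0_0=0$. Put $Y^n:=\omega^n\oplus_{t^n}Z^n$ for $n\ge0$. Then $Y^n$ has law $P^n$ for $n\ge1$, we have $Y^0=\omega^0$ on $[0,t^0]$, and $Y^n\to Y^0$ almost surely by Lemma~\ref{lem:concat}.

We check (c) of Theorem~\ref{thm:crit} for the law $P^0$ of $Y^0$. Let $\mathbb T$ be the set of times $s>t^0$ at which $Y^0$ is almost surely continuous. It omits only countably many points of $(t^0,\infty)$, and $Y^n_s\to Y^0_s$ almost surely for $s\in\mathbb T$. Condition \ref{c2} gives
\[
\int_0^sHg(u,Y^n)\,du\to\int_0^sHg(u,Y^0)\,du,
\]
so $S^g_s(Y^n)\to S^g_s(Y^0)$ almost surely and boundedly for $s\in\mathbb T$.

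Take $r_1,\dots,r_m\le r<s$, all in $\mathbb T$, and a bounded continuous function $\phi\ge0$. As soon as $t^n\le r$, property (c) for $P^n$ gives
\begin{equation}\label{eq:limit}
E\big[\phi(Y^n_{r_1},\dots,Y^n_{r_m})\big(S^g_s(Y^n)-S^g_r(Y^n)\big)\big]\le0.
\end{equation}
By dominated convergence, \eqref{eq:limit} also holds for $n=0$. The variables $X_u$ with $u\in\mathbb T$ and $u\le r$ generate $\cF_r$ up to $P^0$-null sets. A monotone class argument therefore gives
\[
E^{P^0}\big[\1_G(S_s^g-S_r^g)\big]\le0\qquad\text{for all }G\in\cF_r.
\]
Approximating $r$ and $s$ from the right by points of $\mathbb T$ extends this to all $t^0\le r<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:usc}]
Let $\psi$ be $\cC(t^0,\omega^0)$-a.s.\ upper semicontinuous. Passing to a subsequence, we may assume that $v(t^n,\omega^n)$ converges to its limit superior. Choose $P^n\in\cC(t^n,\omega^n)$ with $E^{P^n}[\psi]\ge v(t^n,\omega^n)-1/n$. Along the further subsequence of Proposition~\ref{prop:upper}, we have $\limsup_n\psi(Y^n)\le\psi(Y^0)$ almost surely. By Fatou's lemma,
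\[
\lim_nv(t^n,\omega^n)\le\limsup_nE[\psi(Y^n)]\le E[\psi(Y^0)]\le v(t^0,\omega^0).\qedhere
\]
\end{proof}

\subsection{Lower semicontinuity: Proof of Theorem \ref{thm:lsc}}
Assume Condition \ref{c3}. We first compensate all jumps. Let $\bar h(y):=y-h(y)$, and collect the coefficients in
\[
c:=\Big(b+\int\bar h(k)\,d\n,\ \sigma,\ k\Big).
\]
We measure such triples by $|(\mathsf b,\mathsf s,\mathsf k)|^2:=\|\mathsf b\|^2+\|\mathsf s\|^2+\int\|\mathsf k\|^2\,d\n$. As $\bar h$ is Lipschitz and vanishes near the origin,
\[
\|\bar h(y)-\bar h(y')\|\le C(\|y\|+\|y'\|)\|y-y'\|.
\]
Since $\beta^2$, $\gamma_N^2$ and $\beta\gamma_N$ are $\n$-integrable, we obtain, with new constants $C_N$,
\begin{equation}\label{eq:lip}
\begin{aligned}
|c(f,s,\omega)|&\le C_N&&\text{if }s\le N,\\
|c(f,s,\omega)-c(f,s,\alpha)|&\le C_N\|\omega-\alpha\|_s&&\text{if }s\vee\|\omega\|_s\vee\|\alpha\|_s\le N.
\end{aligned}
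\end{equation}

Let $W$ be a $d'$-dimensional Brownian motion and $\p$ a Poisson random measure with intensity $ds\otimes\n$ on some stochastic basis, and let $\tilde\p:=\p-ds\otimes\n$. For a predictable triple $\mathsf c=(\mathsf b,\mathsf s,\mathsf k)$ with $|\mathsf c|$ bounded on bounded time intervals, write
\[
I(\mathsf c):=\int_0^\cdot\mathsf b_u\,du+\int_0^\cdot\mathsf s_u\,dW_u+\int_0^\cdot\!\!\int_L\mathsf k_u(z)\,\tilde\p(du,dz).
\]
The inequalities of Cauchy--Schwarz and Doob and the It\^o isometry give, for stopping times $\tau\le N$,
\begin{equation}\label{eq:doob}
E\big[\|I(\mathsf c)\|_\tau^2\big]\le3(N+4)\,E\Big[\int_0^\tau|\mathsf c_u|^2\,du\Big].
\end{equation}

\begin{proposition}\label{prop:lower}
For every $P^0\in\cC(t^0,\omega^0)$ there are processes $Y^n$, $n\ge0$, on one probability space such that $Y^0$ has law $P^0$, the law of $Y^n$ lies in $\cC(t^n,\omega^n)$, and $\|Y^n-Y^0\|_T\to0$ in probability for every $T>0$.
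\end{proposition}

\begin{proof}
\emph{Step 1: the coupling.} Take $\f$ from Theorem~\ref{thm:crit}(d). Under $P^0$, apply Theorem~\ref{A:rep} to $X-\alpha^0$ with the coefficients $\1_{\{s>t^0\}}(b,\sigma,k)(\f_s,s,X)$. It provides $W$ and $\p$ on an extension, with probability measure $\mathbb P$, such that $Y^0:=X$ satisfies the case $n=0$ of
\begin{equation}\label{eq:sde}
Y^n=\alpha^n+I(\mathsf c^n),\qquad\mathsf c^n_s:=\1_{\{s>t^n\}}\,c(\f_s,s,Y^n).
\end{equation}
For $n\ge1$, solve \eqref{eq:sde} by Theorem~\ref{A:sde}, with the same $W$, $\p$ and process $\f$. Then $Y^n=\omega^n$ on $[0,t^n]$, and after $t^n$ the process $Y^n$ has differential characteristics $\theta(\f_s,s,Y^n)\in\Theta(s,Y^n)$. By (b)$\Rightarrow$(a) in Theorem~\ref{thm:crit}, its law lies in $\cC(t^n,\omega^n)$.

\smallskip
\emph{Step 2: the estimate.} Fix $N>T\vee1$. Put $\Delta^n:=Y^n-Y^0$, $\delta_n:=\dist((t^n,\omega^n),(t^0,\omega^0))$ and
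\[
\tau_n:=N\wedge\inf\big\{s\ge0:\|Y^0_s\|>N-1\text{ or }\|\Delta^n_s\|>1\big\}.
\]
Let $J_n$ be the closed interval between $t^n$ and $t^0$. Its length is at most $\delta_n$. For $u<\tau_n$, \eqref{eq:lip} gives
\[
|\mathsf c^n_u-\mathsf c^0_u|\le C_N\big(\1_{J_n}(u)+\|\Delta^n\|_u\big).
\]
Now $\Delta^n=\alpha^n-\alpha^0+I(\mathsf c^n-\mathsf c^0)$. By \eqref{eq:doob}, the function $\varphi_n(s):=E[\|\Delta^n\|^2_{s\wedge\tau_n}]$ is bounded on $[0,N]$ and satisfies
\[
\varphi_n(s)\le C\Big(\delta_n^2+\delta_n+\int_0^s\varphi_n(u)\,du\Big),
\]
where $C$ does not depend on $n$. Gronwall's lemma gives $\varphi_n(N)\to0$.

If $\|Y^0\|_T\le N-1$ and $\tau_n<T$, then $\|\Delta^n_{\tau_n}\|\ge1$ by right-continuity. Hence, for $0<\varepsilon<1$,
\[
\mathbb P(\|\Delta^n\|_T>\varepsilon)\le\mathbb P(\|Y^0\|_T>N-1)+\varepsilon^{-2}\varphi_n(N).
\]
Let first $n\to\infty$ and then $N\to\infty$.
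\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsc}]
Let $\psi$ be $\cC(t^0,\omega^0)$-a.s.\ lower semicontinuous. We may assume that $v(t^n,\omega^n)$ converges to its limit inferior. Given $P^0\in\cC(t^0,\omega^0)$, take $Y^n$ from Proposition~\ref{prop:lower}. Along a subsequence, $Y^n\to Y^0$ almost surely locally uniformly, and hence in $\Omega$. By Fatou's lemma, along this subsequence,
\[
\lim_nv(t^n,\omega^n)\ge\liminf_nE[\psi(Y^n)]\ge E^{P^0}[\psi].
\]
Take the supremum over $P^0$.
\end{proof}

\begin{remark}
The proofs use less than was assumed.
\begin{enumerate}[label=(\roman*)]
\item In Theorem~\ref{thm:usc}, Condition \ref{c2} can be replaced by upper semicontinuity of the maps $\omega\mapsto\int_r^sHg(u,\omega)\,du$ for $r<s$ and $g\in C_b^2$. One then passes to the limit in \eqref{eq:limit} by Fatou's lemma.
\item In Theorem~\ref{thm:lsc}, only the square integrability of $\beta$ and $\gamma_N$ was used. Their first moments may be infinite, which admits jumps of infinite variation.
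\end{enumerate}
\end{remark}

\appendix

\section{The Classical Results Used}

We state each result in the special case that we need. A process of triplets $(b,a,K)$ is called \emph{bounded} if, for each $N$, the quantity $\|b\|+\|a\|+\int(\|y\|^2\wedge1)K(dy)$ is almost everywhere bounded on $[0,N]$ by a constant. Filtrations are right-continuous, and complete in the last two statements.

\begin{theorem}[{\cite[Theorem II.2.42]{JS}}]\label{A:ito}
Let $Y$ be adapted and \cadlag, and let $\vartheta$ be a bounded predictable process of triplets. If $Y$ has differential characteristics $\vartheta$ after $t$, then
\[
g(Y_s)-\int_t^s\cA^{\vartheta_u}g(Y_{u-})\,du,\qquad s\ge t,
\]
is a martingale for every $g\in C_b^2$. Conversely, if it is a martingale for $g=\cos\langle\zeta,\cdot\rangle$ and $g=\sin\langle\zeta,\cdot\rangle$ for all $\zeta\in\bR^d$, then $Y$ has differential characteristics $\vartheta$ after $t$.
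\end{theorem}

\begin{theorem}[{Filippov; \cite[Theorem 18.17]{AB}}]\label{A:fil}
Let $U$ be a measurable space, $F$ compact metrizable and $E$ separable metrizable. Let $\Phi\colon F\times U\to E$ be continuous in its first and measurable in its second argument. If $\eta\colon U\to E$ is measurable and $\eta(x)\in\Phi(F,x)$ for all $x$, then there is a measurable $\f\colon U\to F$ with $\eta(x)=\Phi(\f(x),x)$ for all $x$.
\end{theorem}

\begin{theorem}[{\cite[Theorem VI.4.18]{JS}}]\label{A:tight}
Let $Z^n$ be semimartingales starting at $0$ whose differential characteristics $(b^n,a^n,K^n)$ are bounded uniformly in $n$. Suppose that for each $N$ there are constants $\varepsilon_N(R)$, tending to $0$ as $R\to\infty$, such that $K^n_s(\|y\|>R)\le\varepsilon_N(R)$ almost everywhere on $[0,N]$ for all $n$. Then the laws of the $Z^n$ are tight on $\Omega$.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 14.68]{J}; see also \cite[Theorems II.7.1$'$ and II.7.4]{IW}}]\label{A:rep}
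Let $Z$ be a semimartingale starting at $0$ with bounded differential characteristics $(\mathsf b,\mathsf s\mathsf s^*,\n\diamond\mathsf k^{-1})$, where $\mathsf b$, $\mathsf s$ and $\mathsf k$ are predictable. On an extension of the stochastic basis there are a Brownian motion $W$ and a Poisson random measure $\p$ with intensity $ds\otimes\n$ such that
\[
Z=\int_0^\cdot\mathsf b\,du+\int_0^\cdot\mathsf s\,dW+\int_0^\cdot\!\!\int_Lh(\mathsf k)\,d\tilde\p+\int_0^\cdot\!\!\int_L\big(\mathsf k-h(\mathsf k)\big)\,d\p.
\]
Conversely, every process of this form has these differential characteristics.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Th\'eor\`eme 14.23]{J}}]\label{A:sde}
Let $c$ be a triple of coefficients, measurable like $(b,\sigma,k)$, that satisfies \eqref{eq:lip}. On any stochastic basis carrying $W$, $\p$ and a predictable $F$-valued process $\f$, and for any $\alpha\in\Omega$ and $t\ge0$, the equation
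\[
Y=\alpha+I\big(\1_{(t,\infty)}\,c(\f,\cdot,Y)\big)
\]
has an adapted \cadlag\ solution.
\end{theorem}

The last result is the usual Picard theorem. Projecting the path argument of $c$ onto a ball makes $c$ globally Lipschitz on a bounded time interval, and the iteration then converges by \eqref{eq:doob}. The solutions for increasing radii agree until they leave the smaller ball, and they do not explode because $c$ is bounded.

\begin{thebibliography}{99}

\bibitem{AB} C.~D. Aliprantis and K.~C. Border, \emph{Infinite Dimensional Analysis}, 3rd ed., Springer, 2006.

\bibitem{C} D. Criens, Stochastic processes under parameter uncertainty, arXiv:2209.10490.

\bibitem{CNa} D. Criens and L. Niemann, Nonlinear continuous semimartingales, \emph{Electron. J. Probab.} 28 (2023), 1--40.

\bibitem{CN} D. Criens and L. Niemann, Nonlinear semimartingales and Markov processes with jumps, arXiv:2310.10546, 2023. Numbered references are to this preprint.

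\bibitem{EKNJ} N. El Karoui, D. Nguyen and M. Jeanblanc-Picqu\'e, Compactification methods in the control of degenerate diffusions: existence of an optimal control, \emph{Stochastics} 20 (1987), 169--219.

\bibitem{Hol} J. Hollender, \emph{L\'evy-Type Processes under Uncertainty and Related Nonlocal Equations}, PhD thesis, TU Dresden, 2016.

\bibitem{HL} B. Hou and Z. Liu, Semimartingale optimal transport with jumps: a general framework and equivalent formulations, arXiv:2606.27078, 2026.

\bibitem{IW} N. Ikeda and S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes}, 2nd ed., North-Holland, 1989.

\bibitem{J} J. Jacod, \emph{Calcul stochastique et probl\`emes de martingales}, Lecture Notes in Mathematics 714, Springer, 1979.

\bibitem{JS} J. Jacod and A.~N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Kry} N.~V. Krylov, A supermartingale characterization of sets of stochastic integrals and applications, \emph{Probab. Theory Related Fields} 123 (2002), 521--552.

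\bibitem{LN} C. Liu and A. Neufeld, Compactness criterion for semimartingale laws and semimartingale optimal transport, \emph{Trans. Amer. Math. Soc.} 372 (2019), 187--231.

\bibitem{NN14} A. Neufeld and M. Nutz, Measurability of semimartingale characteristics with respect to the probability law, \emph{Stochastic Process. Appl.} 124 (2014), 3819--3845.

\bibitem{NN17} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their characteristics, \emph{Trans. Amer. Math. Soc.} 369 (2017), 69--95.

\bibitem{PCP} J. Park, D. Criens and H. Park, Sublinear Markov semigroups beyond uniqueness, arXiv:2609.37881, 2026.

\bibitem{Peng} S. Peng, Multi-dimensional $G$-Brownian motion and related stochastic calculus under $G$-expectation, \emph{Stochastic Process. Appl.} 118 (2008), 2223--2253.

\end{thebibliography}

\end{document}
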